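\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{qstn}{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Finite-gap Reflectionless DSOs Are Periodic]{Finite-gap Reflectionless Discrete Schr\"odinger Operators Are Periodic}
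\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a reflectionless discrete Schr\"odinger operator whose spectrum consists of $g+1$ intervals is periodic, with period at most $2^g$. Periodicity was previously known for $g\le 2$. Consequently, in the $(2g+1)$-dimensional space of such sets of capacity one, the spectra of these operators form a semialgebraic set of dimension exactly $g+1$. For sets with infinitely many gaps, we show that an isospectral torus containing a discrete Schr\"odinger operator carries families of disjoint minimal sets with arbitrarily many parameters.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

Every bounded potential $V:\bbZ\to\bbR$ defines a discrete Schr\"odinger operator (DSO)
\[
(H_Vu)_n=u_{n-1}+V(n)u_n+u_{n+1},\qquad u\in\ell^2(\bbZ).
\]
This is the case $a\equiv1$ of the Jacobi operator $J=J(a,b)$,
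\[
(Ju)_n=a_nu_{n-1}+b_nu_n+a_{n+1}u_{n+1},
\]
where $a_n>0$ and $b_n\in\bbR$ are bounded. Inverse spectral theory produces Jacobi operators from prescribed spectral data, but it gives little indication of when the result is a DSO.

We write $A_{nm}=\langle\delta_n,A\delta_m\rangle$ for matrix entries and $G_n(z)=((z-J)^{-1})_{nn}$. The operator $J$ is \emph{reflectionless} on $E\subset\bbR$ if $\Re G_n(x+i0)=0$ for all $n$ and almost every $x\in E$. The \emph{isospectral torus} of a compact set $E$ of positive measure is
\[
\cJ(E):=\{J:\ J\text{ is reflectionless on }E\text{ and }\sigma(J)\subset E\}.
\]
It is compact under pointwise convergence of the coefficients \cite{PR11}, and the shift $\cS$ of the coefficients acts on it.

Let $\cK^g$ be the set of unions of $g+1$ disjoint nondegenerate compact intervals. Listing endpoints identifies $\cK^g$ with an open subset of $\bbR^{2g+2}$. The sets of logarithmic capacity one form a hypersurface $\cK^g_1$ of dimension $2g+1$, and this hypersurface contains
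\[
\cD^g:=\{E\in\cK^g:\ \cJ(E)\text{ contains a DSO}\}.
\]

VandenBoom \cite{VB18} proved that $(\cJ(E),\cS)$ is not minimal if it contains a DSO with nonconstant potential. He deduced that $\cD^g$ is meager and null in $\cK_1^g$ for $g\ge1$. He also showed that for $g\le2$ all DSOs in these tori are periodic, and he left the general case open.

\begin{qstn}
Is there an $E\in\cK^g$, for some $g$, such that $\cJ(E)$ contains an aperiodic DSO?
\end{qstn}

Our first theorem answers this in the negative. It also bounds the period, and it needs no hypothesis on the spectrum outside $E$.

\begin{thm}\label{thm:periodic}
Let $g\ge0$ and $E\in\cK^g_1$. If a DSO $H_V$ is reflectionless on $E$, then $\sigma(H_V)=E$ and $V$ is periodic. Its minimal period $p$ satisfies
\[
g+1\le p\le 2^g .
\]
\end{thm}

The case $g=0$ is due to Remling \cite{Rem11b}. The upper bound on $p$ is of interest even for potentials known to be periodic. It says that a DSO of minimal period $p$ has at most
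\begin{equation}\label{eq:closed}
p-1-\lceil\log_2p\rceil
\end{equation}
closed gaps, whereas a Jacobi operator can have $p-2$. The best earlier bounds we know of are those of Arroyo, Castro and Fillman \cite{ACF}. They obtained the bound $p-3$ for $p\ge7$ with $p\not\equiv2\pmod4$, and they computed the maxima $0,0,1,1,2$ for $p=2,\dots,6$. These five values equal \eqref{eq:closed}.

\begin{rem}
The period $2^g$ is attained for $g\le2$, but we do not claim that it is optimal in general. The best bound valid for all DSOs with at most $g$ gaps is at least $2g$. To see this, extend an example from \cite{ACF}: let $V$ be $2g$-periodic, with $V(0)=-V(g)\ne0$ and all other values in the period zero. At the $g-1$ energies $2\cos(\pi j/g)$, $0<j<g$, the $g$-th power of the free transfer matrix is $\pm I$. The monodromy matrix of $V$ is therefore $I$ at these energies, so at most $g$ gaps are open.
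\end{rem}

Periodicity allows us to replace ``meager and null'' by an exact dimension, and to identify the top-dimensional part of $\cD^g$.

\begin{thm}\label{thm:dimension}
The set $\cD^g$ is semialgebraic, is closed in $\cK^g$, and has dimension exactly $g+1$. Thus it has codimension $g$ in $\cK^g_1$. Outside a semialgebraic subset of dimension at most $g$, its elements are spectra of DSOs of period $g+1$. For every $E\in\cK^g$, the torus $\cJ(E)$ contains only finitely many DSOs.
\end{thm}

In particular, the dilates of elements of $\cD^g$ fill a semialgebraic subset of $\bbR^{2g+2}$ of dimension at most $g+2$. For $g\geq 1$ this recovers \cite[Theorem 1.1]{VB18}.

There are also consequences for operators that are not assumed reflectionless. Let $H_V^+$ be the restriction of $H_V$ to the right half-line, and let $\Sigma_{ac}(H_V^+)$ be an essential support of its absolutely continuous spectrum.

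\begin{thm}\label{thm:conseq}
Let $g\ge0$.
\begin{enumerate}
\item If $E\in\cK_1^g$ and $|E\setminus\Sigma_{ac}(H_V^+)|=0$, then there is a potential $W$ of period at most $2^g$ such that $\sigma(H_W)=E$ and $V(n)-W(n)\to0$ as $n\to+\infty$.
\item If $E\in\cK^g_1$ contains $\sigma_{ess}(H_V^+)$ for some $V$, then $E\in\cD^g$.
\item If the spectrum of a bounded ergodic family of DSOs has $g$ gaps, and the Lyapunov exponent vanishes almost everywhere on it, then almost every potential is periodic with period at most $2^g$.
\end{enumerate}
\end{thm}

Part (1) is a Denisov--Rakhmanov theorem. The known finite-gap version \cite[Theorem 1.8]{Rem11} also assumes $\sigma_{ess}=E$, and it concludes convergence to the torus $\cJ(E)$. For $g=0$ that assumption was removed in \cite{Rem11b}. By part (3), every aperiodic ergodic family with zero Lyapunov exponent on its spectrum has infinitely many open gaps.

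VandenBoom also asked for a finite-gap reflectionless Jacobi operator in which $a$ is periodic and $b$ is not. There is none. The following statement is the core of Theorem \ref{thm:periodic}.

\begin{thm}\label{thm:jacobi}
Let $E\in\cK^g$ and $J(a,b)\in\cJ(E)$.
\begin{enumerate}
\item If $a$ is $q$-periodic, then $J$ is $mq$-periodic for some $1\le m\le2^g$.
\item If $2^{g+1}-1$ consecutive entries of $a$ equal $\capa(E)$, then $J$ is periodic with period at most $2^g$, and $a$ is constant.
\end{enumerate}
\end{thm}

Finally, we strengthen the non-minimality theorem \cite[Theorem 1.3]{VB18} for arbitrary compact sets. Let $E^*$ be the support of Lebesgue measure restricted to $E$. A gap of a compact set is a bounded component of its complement in $\bbR$. The frequency $\omega_j$ of the $j$-th gap is the equilibrium measure of the part of the set to its left. Recall that $E$ is \emph{homogeneous} if there is $c>0$ with $|E\cap(x-t,x+t)|\ge ct$ for all $x\in E$ and $0<t<1$. In that case $E^*=E$.

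\begin{thm}\label{thm:minimal}
Let $E$ be compact with positive measure, and let $g\le\infty$ be the number of gaps of $E^*$. Suppose that $\cJ(E)$ contains a DSO, and let $M$ be a minimal subset of its orbit closure.
\begin{enumerate}
\item For each integer $1\le N\le g$ there are a closed ball $U\subset\bbR^N$ about $0$ and a topological embedding $\iota:U\times M\to\cJ(E)$ with $\iota(0,J)=J$ and $\iota(t,\cS J)=\cS\iota(t,J)$.
\item If $E$ is homogeneous, then the group $\Lambda$ of finitely supported integer vectors $k$ with $k\cdot\omega\in\bbZ$ has rank $g$.
\end{enumerate}
\end{thm}

In the setting of (2), non-minimality says only that $\Lambda\ne0$. For $g=\infty$ we obtain infinitely many independent relations. For $g<\infty$ we obtain a second proof of periodicity, without the bound on the period.

Section 2 collects the results we quote and states two new propositions. Section 3 proves the five theorems, assuming those propositions. The first proposition, on generic periods, is proved in Section 4. The second, on Toda flows, is proved in Section 5.

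\section{Background}

For $z\notin\bbR$, let $\psi^\pm(z)$ be the solution of $H_V\psi=z\psi$ that is square-summable at $\pm\infty$ and satisfies $\psi^\pm_0=1$. A \emph{right limit} of $H_V^+$ is a DSO whose potential is a pointwise limit of $V(\cdot+n_j)$ with $n_j\to+\infty$. The right limits form a nonempty compact shift-invariant set.

\begin{thm}\label{thm:refl}
\leavevmode
\begin{enumerate}
\item \cite{Rem11} Being reflectionless on a given set is preserved by shifts and by pointwise limits of uniformly bounded potentials.
\item \cite[Theorem 1.4]{Rem11}, \cite{LS06} Every right limit of $H_V^+$ is reflectionless on $\Sigma_{ac}(H_V^+)$ and has spectrum contained in $\sigma_{ess}(H_V^+)$.
\item \cite[Section 8.1]{Tes00}, \cite{HMR16} If $H_V$ is reflectionless on an open interval, then $\psi^+$ continues analytically through the interval from either half-plane, and the continuation is $\psi^-$.
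\end{enumerate}
\end{thm}

On the real resolvent set, $G_0$ is real and has isolated zeros. Hence
\begin{equation}\label{eq:sandwich}
E^*\subset\sigma(J)\subset E,\qquad J\in\cJ(E).
\end{equation}

For $E\in\cK^g$, let $Q_E$ be the monic polynomial of degree $2g+2$ that vanishes at the endpoints of $E$. We use the branch of $\sqrt{Q_E}$ on $\bbC\setminus E$ that behaves like $z^{g+1}$ at infinity. For a real symmetric positive definite $g\times g$ matrix $B$, put
\begin{equation}\label{eq:theta}
\theta(x)=\sum_{k\in\bbZ^g}e^{-\pi k\cdot Bk+2\pi ik\cdot x},\qquad x\in\bbR^g.
\end{equation}
Poisson summation shows that $\theta>0$. Since $\theta$ is continuous and $\bbZ^g$-periodic, $\log\theta$ is bounded. For $g=0$ we set $\theta=1$.

\begin{thm}[{\cite[Chapters 8 and 9]{Tes00}; see also \cite{GHMT08,SY97}}]\label{thm:fg}
Let $E\in\cK^g$, with frequency vector $\omega$.
\begin{enumerate}
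\item $(\cJ(E),\cS)$ is conjugate to translation by $\omega$ on $(\bbR/\bbZ)^g$.
\item For $J\in\cJ(E)$ one has $G_n=F_n/\sqrt{Q_E}$, where $F_n$ is a monic polynomial of degree $g$.
\item There is a matrix $B$ as above such that, for every $J(a,b)\in\cJ(E)$, some $\xi\in\bbR^g$ satisfies
\begin{equation}\label{eq:a}
a_n^2=\capa(E)^2\,\frac{\theta(\xi+(n+1)\omega)\,\theta(\xi+(n-1)\omega)}{\theta(\xi+n\omega)^2},\qquad n\in\bbZ .
\end{equation}
\end{enumerate}
\end{thm}

Here $iB$ is the period matrix of the curve $y^2=Q_E(z)$ when the $a$-cycles lie over the gaps. Taking geometric means in \eqref{eq:a} gives the inclusion $\cD^g\subset\cK^g_1$ mentioned above.

We use the following facts from Floquet theory \cite[Chapter 7]{Tes00}. A $p$-periodic DSO is reflectionless on its spectrum, which is a union of at most $p$ nondegenerate intervals. The spectrum equals $\Delta^{-1}([-2,2])$, where the discriminant $\Delta$ is a monic real polynomial of degree $p$ whose coefficients are polynomials in the potential. For $\lambda\in(-2,2)$, the equation $\Delta(z)=\lambda$ has $p$ distinct roots, all interior to the spectrum.

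\begin{thm}[{Thouless, Ishii, Pastur, Kotani, Simon; see \cite{DF22}}]\label{thm:erg}
Let $\mu$ be an ergodic shift-invariant probability measure on $[-C,C]^{\bbZ}$, with density of states measure $\nu$ and Lyapunov exponent $L\ge0$. The almost sure spectrum $\Sigma$ is the support of $\nu$ and has no isolated points, and $L(x)=\int\log|x-y|\,d\nu(y)$. For a set $E$ of positive measure, $L=0$ almost everywhere on $E$ if and only if $\mu$-almost every $H_V$ is reflectionless on $E$.
\end{thm}

For $E\in\cK^g$, let $R_E$ be the monic polynomial of degree $g+1$ with
\[
\sqrt{Q_E(z)}=R_E(z)+O(1/z),\qquad z\to\infty.
\]
Its $g+1$ non-leading coefficients are polynomials in the endpoints of $E$. The dimension count rests on the next proposition, which is proved in Section 4.

\begin{prop}\label{pr:generic}
\leavevmode
\begin{enumerate}
\item Given $p$ and a polynomial $R$, only finitely many $p$-periodic $V$ satisfy $R_{\sigma(H_V)}=R$.
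\item Let $V$ be periodic with $\sigma(H_V)=E\in\cK^g$. If the non-leading coefficients of $R_E$ are algebraically independent over $\bbQ$, then $V$ has minimal period $g+1$.
\end{enumerate}
\end{prop}

For a matrix $A$, let $A_+$ and $A_-$ be its strictly upper and strictly lower triangular parts. The Toda flow of a real polynomial $P$ is
\begin{equation}\label{eq:lax}
\partial_tJ=[P(J)_+-P(J)_-,J].
\end{equation}
Bounded initial data have unique global solutions \cite[Theorem 12.6]{Tes00}. We write $\cT_P$ for the time-one map, so that the solution is $\cT_{tP}J$.

\begin{thm}\label{thm:toda}
\leavevmode
\begin{enumerate}
\item \cite{Rem15,Rem19} One has $\cT_{P+P'}=\cT_P\cT_{P'}$. The maps $\cT_P$ commute with $\cS$ and preserve spectra and the sets $\cJ(E)$.
\item \cite[Theorem 12.8, Corollary 12.10]{Tes00}, \cite[Proposition 2.4]{VB18} If $J$ is stationary for the flow of a nonconstant $P$, then $\sigma(J)$ has at most $\deg P$ components.
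\item \cite{SY97,VY02} If $E$ is homogeneous with $g\le\infty$ gaps, one homeomorphism $\cJ(E)\to(\bbR/\bbZ)^g$ turns $\cS$ into translation by $\omega$ and each $\cT_{tP}$ into translation by $t\xi_P$, for some $\xi_P\in\bbR^g$.
\end{enumerate}
\end{thm}

The idea of testing the condition $a\equiv1$ against a Toda flow is VandenBoom's. The case $P(z)=z$ of the next proposition is the key step of \cite{VB18}. The general case is proved in Section 5.

\begin{prop}\label{pr:rigid}
If $\cT_{tP}J$ is a DSO for every $t\in\bbR$, then $J$ is stationary for the flow of $P$.
\end{prop}

\section{Proofs of the Main Theorems}

The bound $2^g$ comes from the classical addition formula for theta functions. That formula produces matrices of bounded rank, a fact familiar from the study of Somos-type recurrences (compare \cite{Hon21}). We combine it with the positivity of the Fourier coefficients of $\theta$.

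\begin{lem}\label{lem:theta}
Let $\theta$ be as in \eqref{eq:theta}, let $\xi,\eta\in\bbR^g$, and put $N=2^g$. Suppose that for some $c,\kappa>0$,
\[
\theta(\xi+l\eta)=c\kappa^l,\qquad 0\le l\le2N.
\]
Then $m\eta\in\bbZ^g$ for some $1\le m\le N$.
\end{lem}

\begin{proof}
The map $(k,k')\mapsto(u,v)=(k+k',k-k')$ is a bijection from $\bbZ^g\times\bbZ^g$ onto the pairs with $u\equiv v\pmod 2$, and $k\cdot Bk+k'\cdot Bk'=\frac12(u\cdot Bu+v\cdot Bv)$. Multiplying two copies of \eqref{eq:theta} therefore gives
\[
\theta(\xi+x+y)\,\theta(x-y)=\sum_{\epsilon\in\{0,1\}^g}f_\epsilon(x)f_\epsilon(y),
\qquad
f_\epsilon(x)=\sum_{u\in\epsilon+2\bbZ^g}e^{-\frac\pi2u\cdot Bu+2\pi iu\cdot(x+\xi/2)}.
\]
Take $x=j\eta$ and $y=l\eta$ with $0\le j,l\le N$. It follows that the $(N+1)\times(N+1)$ matrix with entries $c\kappa^{j+l}\theta((j-l)\eta)$ has rank at most $N$. After rescaling rows and columns, we see that the matrix with entries $\theta((j-l)\eta)$ is singular. A nonzero null vector $(h_j)$ satisfies
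\[
0=\sum_{j,l=0}^Nh_j\overline{h_l}\,\theta((j-l)\eta)
=\sum_{k\in\bbZ^g}e^{-\pi k\cdot Bk}\Bigl|\sum_{j=0}^Nh_je^{2\pi ijk\cdot\eta}\Bigr|^2 .
\]
So the nonzero polynomial $\sum_jh_jz^j$ vanishes on the group $\{e^{2\pi ik\cdot\eta}:k\in\bbZ^g\}$. This group therefore has order $m\le N$, and $m\eta\in\bbZ^g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jacobi}]
The sequence $s_n=\log\theta(\xi+n\omega)$ is bounded, and \eqref{eq:a} reads
\[
s_{n+1}-2s_n+s_{n-1}=2\log\bigl(a_n/\capa(E)\bigr).
\]

(1) The bounded sequence $s_{n+q}-s_n$ has vanishing second differences, so it is constant. The constant is zero because $s$ is bounded. Thus $\theta(\xi+lq\omega)$ does not depend on $l$. Lemma \ref{lem:theta} gives $mq\omega\in\bbZ^g$ for some $m\le2^g$, and $J$ is $mq$-periodic by Theorem \ref{thm:fg}(1).

(2) After a shift, $a_n=\capa(E)$ for $1\le n\le2^{g+1}-1$. Then $s_n$ is affine for $0\le n\le2^{g+1}$, and Lemma \ref{lem:theta} applies with $\eta=\omega$. So $J$ has a period $m\le2^g$. Since $m\le2^{g+1}-1$, the sequence $a$ is constant.
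\end{proof}

This proves Theorem \ref{thm:periodic} when $\sigma(H_V)\subset E$. Two lemmas remove that assumption. The first is a standard potential-theoretic observation; compare \cite{Sim07}.

\begin{lem}\label{lem:erg}
Let $E\in\cK^g_1$, and let $X$ be a nonempty compact shift-invariant set of DSOs with uniformly bounded potentials. Suppose that all elements of $X$ are reflectionless on $E$, or that all have spectrum in $E$. Then $X\cap\cJ(E)\neq\emptyset$.
\end{lem}

\begin{proof}
Choose an ergodic measure on $X$ and use the notation of Theorem \ref{thm:erg}. The equilibrium measure $\rho_E$ is equivalent to Lebesgue measure on $E$. Since $\capa(E)=1$, the function $\gamma(y)=\int\log|x-y|\,d\rho_E(x)$ vanishes on $E$ and is positive elsewhere. Fubini's theorem gives
\[
\int L\,d\rho_E=\int\gamma\,d\nu .
\]
The left side vanishes exactly when almost every operator is reflectionless on $E$. The right side vanishes exactly when $\Sigma\subset E$. One of these conditions holds by assumption, so both do.
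\end{proof}

In the second lemma we pass to the block Jacobi operator $\Delta(H)$, following Damanik, Killip and Simon \cite{DKS10}. We then glue its two $m$-functions together, as is done for scalar operators in \cite{HMR16}.

\begin{lem}\label{lem:noextra}
Let $E$ be the spectrum of a periodic DSO. If a DSO $H$ is reflectionless on $E$, then $\sigma(H)\subset E$.
\end{lem}

\begin{proof}
Let $p$ and $\Delta$ be the period and discriminant of the periodic DSO, and put $K=\Delta(H)$. By the spectral mapping theorem, it suffices to show that $\|K\|\le2$.

The matrix $K$ is real and symmetric, with $K_{n,n+p}=1$ and $K_{nm}=0$ for $|n-m|>p$. Group a sequence $u$ into blocks $U_j=(u_{(j-1)p+1},\dots,u_{jp})^\top$. Then
\[
(KU)_j=A_{j-1}^\top U_{j-1}+C_jU_j+A_jU_{j+1},
\]
where each $A_j$ is triangular with unit diagonal. Let $K^+$ and $K^-$ be the restrictions of $K$ to $j\ge1$ and $j\le0$. For $\lambda\notin\bbR$, let $M^\pm(\lambda)$ be the diagonal block of $(\lambda-K^\pm)^{-1}$ next to the cut. Its imaginary part is definite, with sign opposite to that of $\Im\lambda$.

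For $\Im\zeta>0$ and $|\zeta|\ne1$, put $\lambda=\zeta+\zeta^{-1}$ and
\[
\Phi(\zeta)=\begin{cases}M^+(\lambda),&|\zeta|<1,\\ (A_0^\top M^-(\lambda)A_0)^{-1},&|\zeta|>1.\end{cases}
\]
Then $\Im\Phi>0$. A solution of $KU=\lambda U$ satisfies $U_1=M^+A_0^\top U_0$ if it is square-summable at $+\infty$, and $U_0=M^-A_0U_1$ if it is square-summable at $-\infty$. Hence
\begin{equation}\label{eq:Phi}
U_1=\Phi(\zeta)A_0^\top U_0
\end{equation}
for solutions of the first kind when $|\zeta|<1$, and of the second kind when $|\zeta|>1$.

We claim that $\Phi$ is meromorphic near each point $\zeta_0$ of the open upper unit semicircle. For $\zeta$ near $\zeta_0$, the equation $\Delta(z)=\lambda$ has distinct roots $z_1(\zeta),\dots,z_p(\zeta)$. Each $z_k$ is conformal and maps the circle into the interior of $E$, so it maps the two sides of the circle into opposite half-planes. By Theorem \ref{thm:refl}(3), the sequence
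\[
u^{(k)}(\zeta)=\begin{cases}\psi^+(z_k(\zeta)),&|\zeta|<1,\\ \psi^-(z_k(\zeta)),&|\zeta|>1,\end{cases}
\]
extends analytically across the circle. These $p$ sequences solve $Ku=\lambda u$ and satisfy \eqref{eq:Phi}. They are linearly independent because the $z_k$ are distinct. Let $\Psi_j(\zeta)$ be the matrix whose columns are their $j$-th blocks. Off the circle, a linear combination with $U_0=0$ has $U_1=0$ by \eqref{eq:Phi}, and so vanishes identically. Thus $\Psi_0$ is invertible there, and $\Phi=\Psi_1(A_0^\top\Psi_0)^{-1}$. This proves the claim.

The function $\varphi=\tr\Phi$ is meromorphic in the upper half-plane and has positive imaginary part off the circle. It therefore has no poles and is a Herglotz function. Since $M^\pm(\lambda)=\lambda^{-1}I+O(\lambda^{-2})$,
\[
\varphi(\zeta)=p\zeta+O(\zeta^2)\quad(\zeta\to0),\qquad
\varphi(\zeta)=\beta\zeta+O(1)\quad(\zeta\to\infty),
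\]
where $\beta=\tr\bigl((A_0^\top A_0)^{-1}\bigr)$. As $\det A_0=1$, the arithmetic--geometric mean inequality gives $\beta\ge p$. The Herglotz representation provides a positive measure $\tau$ with
\[
\frac{\Im\varphi(iy)}{y}=\beta+\int\frac{d\tau(t)}{t^2+y^2}.
\]
The left side tends to $p$ as $y\downarrow0$. Hence $\beta=p$, $\tau=0$ and $\varphi(\zeta)=p\zeta$.

Thus $\tr M^+(\zeta+\zeta^{-1})=p\zeta$, which is the Stieltjes transform of a measure on $[-2,2]$. The first block is cyclic for $K^+$, so $\|K^+\|\le2$. The same argument applies to every shift of $H$. Therefore $|\langle u,Ku\rangle|\le2\|u\|^2$ for all finitely supported $u$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:periodic}]
By Theorem \ref{thm:refl}(1), Lemma \ref{lem:erg} applies to the orbit closure of $H_V$. So $\cJ(E)$ contains a DSO. This DSO is periodic by Theorem \ref{thm:jacobi}(1), and its spectrum is $E$ by \eqref{eq:sandwich}. Lemma \ref{lem:noextra} now shows that $H_V$ itself lies in $\cJ(E)$. Hence $\sigma(H_V)=E$, and $p\le2^g$ by Theorem \ref{thm:jacobi}(1). Finally, $g+1\le p$ because the spectrum has at most $p$ components.
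\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dimension}]
We use the Tarski--Seidenberg theorem, and the fact that a semialgebraic map with finite fibers has an image of the same dimension as its domain \cite{BCR98}. Identify $p$-periodic potentials with $\bbR^p$, and put
\[
Z_p=\{(E,V)\in\cK^g\times\bbR^p:\ V\text{ has minimal period }p,\ \sigma(H_V)=E\}.
\]
The last condition says that, for all real $x$, one has $x\in E$ exactly when $\Delta(x)^2\le4$. So $Z_p$ is semialgebraic, and so is its projection $\cD^g_p$ to $\cK^g$. By Theorem \ref{thm:periodic},
\[
\cD^g=\bigcup_{p=g+1}^{2^g}\cD^g_p .
\]
By Proposition \ref{pr:generic}(1), the maps $(E,V)\mapsto E$ and $(E,V)\mapsto R_E\in\bbR^{g+1}$ have finite fibers on $Z_p$. Hence each $\cJ(E)$ contains finitely many DSOs, and
\[
\dim\cD^g_p=\dim Z_p=\dim\{R_E:E\in\cD^g_p\}\le g+1.
\]
If $p\ne g+1$, Proposition \ref{pr:generic}(2) shows that the last set misses all points with algebraically independent coordinates. These points are dense, so the set has empty interior and $\dim\cD^g_p\le g$.

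Next take $p=g+1$, and consider the open set of $V\in\bbR^{g+1}$ whose entries differ pairwise by more than $4$. The Hausdorff distance between $\sigma(H_V)$ and the set of entries is at most $2$. So $\sigma(H_V)$ has at least $g+1$ components, and hence exactly $g+1$. This gives $\dim Z_{g+1}\ge g+1$.

Finally, let $E_j\in\cD^g$ converge to $E\in\cK^g$. The corresponding potentials are uniformly bounded and have bounded periods. A subsequence therefore converges uniformly to a periodic $V$, and $\sigma(H_V)=E$. Thus $\cD^g$ is closed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conseq}]
(1) By Theorems \ref{thm:refl}(2) and \ref{thm:periodic}, all right limits of $H_V^+$ are periodic DSOs in $\cJ(E)$. There are finitely many by Theorem \ref{thm:dimension}, and they share a period $p\le2^g$ by Theorem \ref{thm:fg}(1). The bounded sequence $v_j=(V(jp+1),\dots,V(jp+p))$ therefore has finitely many limit points, and $v_{j+1}-v_j\to0$. Such a sequence converges, and its limit defines $W$.

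(2) By Theorem \ref{thm:refl}(2), Lemma \ref{lem:erg} applies to the set of right limits.

(3) By Theorem \ref{thm:erg}, the spectrum $\Sigma$ lies in $\cK^g$ and almost every operator lies in $\cJ(\Sigma)$. Now apply Theorem \ref{thm:jacobi}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minimal}]
Let $1\le N\le g$, and let $\cP_N\cong\bbR^N$ be the real span of $z,\dots,z^N$. We first claim that
\begin{equation}\label{eq:noline}
\text{for $0\ne P\in\cP_N$, no orbit of the flow of $P$ in $\cJ(E)$ consists of DSOs.}
\end{equation}
Otherwise Proposition \ref{pr:rigid} and Theorem \ref{thm:toda}(2) give a $J\in\cJ(E)$ whose spectrum has at most $N$ components. By \eqref{eq:sandwich}, $E^*$ is the union of the nondegenerate ones. Then $g\le N-1$, a contradiction.

(1) Put $\iota(P,J)=\cT_PJ$. This map commutes with the shift. It is jointly continuous on $\cP_N\times\cJ(E)$ by the Arzel\`a--Ascoli theorem and uniqueness for \eqref{eq:lax}. Indeed, the flows preserve $\|J\|$, and each entry of the right side of \eqref{eq:lax} is a polynomial in the coefficients of $P$ and finitely many entries of $J$.

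Each $\cT_PM$ is minimal, so it is equal to $M$ or disjoint from $M$. For a fixed $J_0\in M$, the set
\[
\Gamma=\{P\in\cP_N:\cT_PM=M\}=\{P\in\cP_N:\cT_PJ_0\in M\}
\]
is therefore a closed subgroup of $\cP_N$. Since $M$ consists of DSOs, \eqref{eq:noline} shows that $\Gamma$ contains no line. Hence $\Gamma$ is discrete. Choose a closed ball $U$ about $0$ with $(U-U)\cap\Gamma=\{0\}$. Then $\iota$ is injective on the compact set $U\times M$, so it is an embedding.

(2) Suppose that $\Lambda$ has finite rank $r<g$, and put $N=r+1$. Let $\xi_j$ be the vector attached to $z^j$ in Theorem \ref{thm:toda}(3). The conditions $\sum_{j=1}^Nc_j\,k\cdot\xi_j=0$, $k\in\Lambda$, amount to $r$ linear equations in $r+1$ unknowns. Take a nonzero solution and put $P=\sum_jc_jz^j$. By Pontryagin duality, the closure of $\bbZ\omega$ in $(\bbR/\bbZ)^g$ is the annihilator of $\Lambda$. It therefore contains $t\sum_jc_j\xi_j$ for all real $t$. So the flow of $P$ preserves the orbit closure of the given DSO, contradicting \eqref{eq:noline}.
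\end{proof}

\section{Periods of Finite-gap Potentials are Generically Smallest Possible}

We now prove Proposition \ref{pr:generic}. For $k<l$, let $D_{kl}$ be the monic characteristic polynomial of the restriction of $H_V$ to $\{k+1,\dots,l-1\}$, with $D_{k,k+1}=1$. Recall the polynomials $F_n$ from Theorem \ref{thm:fg}(2). The identities \eqref{eq:diag} below are a standard form of the stationary Toda equations.

\begin{lem}\label{lem:ident}
Let $E\in\cK^g$, $H=H_V\in\cJ(E)$ and $R=R_E$. Then, for all $n$,
\begin{equation}\label{eq:diag}
R(H)_{nn}=0,\qquad F_n(z)=\Bigl(\frac{R(z)-R(H)}{z-H}\Bigr)_{nn}.
\end{equation}
If $k<n<l$ and $D_{kl}(z_*)=0$, then
\begin{equation}\label{eq:dirichlet}
F_k(z_*)D_{nl}(z_*)^2=F_l(z_*)D_{kn}(z_*)^2 .
\end{equation}
\end{lem}

\begin{proof}
Both $R-\sqrt{Q_E}$ and $G_n$ are $O(1/z)$, so $RG_n=F_n+O(z^{-2})$. On the other hand,
\[
R(z)G_n(z)=\Bigl(\frac{R(z)-R(H)}{z-H}\Bigr)_{nn}+\frac{R(H)_{nn}}{z}+O(z^{-2}).
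\]
Comparing the two expansions gives \eqref{eq:diag}.

For $z\notin\bbR$, choose multiples $\phi^\pm$ of $\psi^\pm$ with $\phi^+_0\phi^-_1-\phi^-_0\phi^+_1=1$. Then $G_m=\phi^+_m\phi^-_m$ and $D_{kl}=\phi^+_k\phi^-_l-\phi^-_k\phi^+_l$. It follows that $D_{nl}\phi_k^\pm=D_{kl}\phi_n^\pm-D_{kn}\phi_l^\pm$. The product of these two equations is
\[
D_{nl}^2G_k=D_{kn}^2G_l+D_{kl}\,(D_{kl}G_n-D_{kn}X),\qquad X=\phi^+_n\phi^-_l+\phi^-_n\phi^+_l .
\]
Since $Q_EX^2=Q_ED_{nl}^2+4F_nF_l$ is a polynomial, $\sqrt{Q_E}\,X$ is bounded near $z_*$. Multiplying by $\sqrt{Q_E}$ and letting $z\to z_*$ gives \eqref{eq:dirichlet}.
\end{proof}

The next estimate, which we use again in Section 5, allows complex potentials.

\begin{lem}\label{lem:bound}
For every nonconstant polynomial $P$, the set
\[
Y_P=\{V\in\ell^\infty(\bbZ,\bbC):\ P(H_V)_{nn}=0\text{ for all }n\}
\]
is bounded.
\end{lem}

\begin{proof}
We may assume that $P(z)=z^d+\sum_{j<d}c_jz^j$. Let $V\in Y_P$ and $s=\|V\|_\infty$. Since $\|H_V-V\|\le2$,
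\[
s^d=\sup_n\bigl|(V^d-P(H_V))_{nn}\bigr|\le(s+2)^d-s^d+\sum_{j<d}|c_j|(s+2)^j .
\]
The right side is a polynomial in $s$ of degree $d-1$, so $s$ is bounded in terms of $P$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:generic}]
(1) By \eqref{eq:diag}, the potentials in question are $p$-periodic elements of $Y_R$. Such elements form an algebraic subset of $\bbC^p$, which is bounded by Lemma \ref{lem:bound}. A bounded complex affine algebraic set is finite.

(2) The roots $r_0,\dots,r_g$ of $R=R_E$ are algebraically independent over $\bbQ$. So $|f|_*=2^{\deg f}$, with $\deg$ the total degree, defines a non-archimedean absolute value on $\bbQ(r_0,\dots,r_g)$. Non-archimedean absolute values extend to arbitrary field extensions, and we fix an extension to $\bbC$.

For nonzero $x,y$, write $x\sim y$ if $|x-y|_*<|y|_*$. This is an equivalence relation compatible with products. Two nonzero homogeneous polynomials in $\bbQ[r_0,\dots,r_g]$ are equivalent only if they are equal. We also use the following consequence of the ultrametric inequality. If $f$ is an integer polynomial of total degree $d$ with top-degree part $f_d$, and if $x_j\sim r_{i_j}$ for all $j$, then
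\begin{equation}\label{eq:top}
|f(x_1,x_2,\dots)-f_d(r_{i_1},r_{i_2},\dots)|_*<2^d .
\end{equation}

\emph{Step 1: each $V(n)$ is equivalent to a root of $R$.} The first identity in \eqref{eq:diag} has the form
\begin{equation}\label{eq:RV}
\prod_{i=0}^g(V(n)-r_i)=h\bigl(r_0,\dots,r_g,V(n-g),\dots,V(n+g)\bigr),
\end{equation}
where $h$ is an integer polynomial of total degree at most $g$ that does not depend on $n$. Let $s=\max_n|V(n)|_*$. If $s>2$, then at a maximizing $n$ the left side has absolute value $s^{g+1}$, while the right side has absolute value at most $s^g$. So $s\le2$, and the right side always has absolute value at most $2^g$. Hence for each $n$ some factor on the left has absolute value less than $2$. That is, $V(n)\sim r_{w(n)}$ for an index $w(n)$. This index is unique, so the word $w$ is periodic.

\emph{Step 2: $w$ has period at most $g+1$.} Let $k<n<l$ be three consecutive occurrences of a letter $i$ in $w$. As a polynomial in $z$ and the potential, $D_{kl}$ has top-degree part $\prod_{k<m<l}(z-V(m))$. Since $w(n)=i$, \eqref{eq:top} gives $|D_{kl}(r_i)|_*<2^{l-k-1}$. As $D_{kl}$ is monic of degree $l-k-1$, it has a root $z_*\sim r_i$. By \eqref{eq:top} and the second identity in \eqref{eq:diag},
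\begin{gather*}
F_k(z_*)\sim R'(r_i)\sim F_l(z_*),\\
D_{kn}(z_*)\sim\prod_{k<m<n}(r_i-r_{w(m)}),\qquad D_{nl}(z_*)\sim\prod_{n<m<l}(r_i-r_{w(m)}).
\end{gather*}
By \eqref{eq:dirichlet}, the squares of the last two products are equivalent, and hence equal as polynomials. By unique factorization, each letter $j\ne i$ occurs equally often between $k$ and $n$ and between $n$ and $l$.

Thus the number $m_{ij}$ of occurrences of $j$ between consecutive occurrences of $i$ is constant. If both letters occur in $w$, counting over a period gives $m_{ij}m_{ji}=1$, so $m_{ij}=1$. Therefore $w$ has period $d$, where $d\le g+1$ is the number of letters that occur.

\emph{Step 3: $V$ has period $d$.} The potential $\widetilde V=V(\cdot+d)$ also satisfies \eqref{eq:RV}, and $\widetilde V(n)\sim r_{w(n)}$. Let $\delta=\max_n|V(n)-\widetilde V(n)|_*$, and subtract the two copies of \eqref{eq:RV} at a maximizing $n$. The left side is $V(n)-\widetilde V(n)$ times a divided difference of $R$, which is equivalent to $R'(r_{w(n)})$. So it has absolute value $2^g\delta$. The right side has absolute value at most $2^{g-1}\delta$. Hence $\delta=0$.

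The minimal period of $V$ is thus at most $g+1$. It is at least $g+1$ because $E$ has $g+1$ components.
\end{proof}

\section{The Toda Hierarchy}

It remains to prove Proposition \ref{pr:rigid}. Put $A=P(J)$, and let $A_{\mathrm{diag}}$ be its diagonal part. Since $[A,J]=0$, the right side of \eqref{eq:lax} equals $[2A_++A_{\mathrm{diag}},J]$. Its $(n,n-1)$ and $(n,n)$ entries give
\begin{align}
\partial_ta_n&=a_n(A_{nn}-A_{n-1,n-1}),\label{eq:ta}\\
\partial_tb_n&=2(a_{n+1}A_{n,n+1}-a_nA_{n-1,n}).\label{eq:tb}
\end{align}
When $P(z)=z$, the condition $a\equiv1$ makes the right side of \eqref{eq:tb} vanish. For general $P$ we instead continue the solution to complex time and apply Liouville's theorem.

\begin{proof}[Proof of Proposition \ref{pr:rigid}]
We may assume that $P$ is nonconstant. Write $\cT_{tP}J=H_{V_t}$ and $A=P(H_{V_t})$. By \eqref{eq:ta}, the entry $A_{nn}=c(t)$ does not depend on $n$.

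By \eqref{eq:lax}, $\partial_tA=[A_+-A_-,A]$. This is a commutator of bounded band matrices, so when its diagonal entries are summed over $|n|\le m$, all but a bounded number of terms cancel. Hence $(2m+1)c'(t)=O(1)$ as $m\to\infty$, and $c$ is constant. Thus $V_t$ lies in $Y:=Y_{P-c}$ for all real $t$. The set $Y$ is bounded by Lemma \ref{lem:bound}.

By \eqref{eq:tb}, $V_t$ solves the autonomous equation
\begin{equation}\label{eq:ode}
\partial_tV(n)=2\bigl(P(H_V)_{n,n+1}-P(H_V)_{n-1,n}\bigr).
\end{equation}
Its right side is a polynomial map of the Banach space $\ell^\infty(\bbZ,\bbC)$ that is bounded and Lipschitz on bounded sets. Picard iteration gives a $\delta>0$ such that every initial value in $Y$ has a holomorphic solution on the complex disc $|t|<\delta$.

In particular, $V_t$ is analytic at $t=0$. Let $s$ be the radius of convergence of its Taylor series. By the identity theorem, the sum of this series satisfies both \eqref{eq:ode} and the equations $P(H_{V_t})_{nn}=c$ throughout $|t|<s$. It therefore takes values in $Y$ on that disc. Restarting \eqref{eq:ode} at any point of the disc shows that the Taylor series at that point has radius at least $\delta$. If $s$ were finite, the solution would extend holomorphically to $|t|<s+\delta$, which is impossible.

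So $t\mapsto V_t$ extends to an entire function with values in the bounded set $Y$. By Liouville's theorem it is constant, and $J$ is stationary.
\end{proof}

\end{document}
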